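\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\E}{\mathbf{E}}
\newcommand{\lp}{\underline{p}}
\newcommand{\up}{\bar{p}}
\newcommand{\lnu}{\underline{\nu}}
\newcommand{\unu}{\bar{\nu}}

\title{Checking Cheap Talk: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ball and Gao study cheap talk to a buyer who can check one attribute of a product. Their main theorem identifies the prices at which it is an equilibrium for the seller to name her $k$ best attributes, and it ranks the resulting price thresholds. I give a short, elementary proof. Every threshold is the slope of a chord of one concave polygon, which gives the entire ranking at once. The buyer follows the seller's advice exactly when he cannot gain by ignoring it, which gives the equilibrium condition. The proof needs neither an auxiliary game nor the likelihood ratio order. With one further lemma, it also yields their four welfare theorems.
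\end{abstract}

\noindent\textbf{Keywords:} cheap talk, partial verification

\noindent\textbf{JEL Classification Codes:} D82, D83

\section{Introduction}

A seller who always wants to make a sale cannot persuade a buyer by words alone. If one message made a purchase more likely than another, she would send it whatever the quality of her product. \citet{BG}, henceforth BG, show that this changes if the buyer can inspect a small part of the product after listening. The seller's words can then tell him where to look.

In their model, a product has $N$ attributes, each good or bad, and the buyer can check one. In the \emph{top-$k$ profile}, the seller names her $k$ best attributes. The buyer checks one of these at random and buys if it is good. BG's main theorem, their Theorem~1, says that this profile is an equilibrium exactly on an explicit interval of prices. It also arranges the endpoints of these intervals, together with the two price cutoffs that apply without communication, in one strictly increasing chain.

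In this paper, I give a simpler proof of that theorem, with the same hypotheses and conclusions. The proof rests on two observations. First, plot each top profile by its probability of sale and the expected value that it delivers to the buyer. The points form a concave polygon, and \emph{every} threshold in the theorem is the slope of a chord. The chain is obtained by sliding one end of a chord along the polygon, and then the other. Second, a random attribute is either named or unnamed. Hence checking a named attribute beats checking an unnamed one exactly when it beats checking a random one. This reduces the buyer's incentive constraints to comparisons between vertices of the same polygon.

BG's proof passes to an auxiliary game in which the buyer has two checks. It then makes three families of likelihood ratio comparisons: among the signals in that game (their Lemma~3), among the events defining the lower thresholds (Lemma~4(i)), and among those defining the upper thresholds (Lemma~4(ii)). Each is converted to a comparison of means through stochastic dominance. These lemmas allow for several checks, and their hypergeometric calculations become shorter with one check, but the auxiliary game and the three separate comparisons remain. Here, all three are replaced by a single increasing sequence of running averages.

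After discussing related work, I describe the model in Section~\ref{sec:model}. Section~\ref{sec:top} states and proves the main theorem and uses nothing that comes later. Sections~\ref{sec:bound} and~\ref{sec:welfare} show that the same calculation gives BG's welfare results. Section~\ref{sec:conclusion} concludes, and Appendix~\ref{sec:proofs} contains two deferred proofs.

\subsection{Related literature}

The closest work is BG itself, and I know of no other proof of their theorem.\footnote{All comparisons and result numbers refer to the arXiv version of BG. Theorems~\ref{thm:main}--\ref{thm:price} below are theirs and carry the same numbers.} The polygon is theirs. Their Lemma~2, which they use for welfare analysis, shows that its edge slopes are increasing and expresses the upper thresholds and the no-communication cutoffs as chord slopes. I derive these facts again in a few lines. BG treat the lower thresholds by likelihood ratios even in that lemma, and they do not use the polygon to prove Theorem~1. What I add is that the lower thresholds are also chord slopes, that the whole ranking therefore follows from concavity, and that the buyer's deviations can be handled directly in the original game.

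The verification technology comes from \citet{GR}; see also \citet{CE}. The mimicking argument in Lemma~\ref{lem:bound} is that of BG's Lemma~1, and it is in the spirit of Glazer and Rubinstein's $L$-principle. Glazer and Rubinstein also showed, in their setting, that the receiver's optimal mechanism needs no commitment. Within the cheap talk literature that began with \citet{CS}, \citet{CH07} study credible rankings, and \citet{CH10} and \citet{LR} study senders with state-independent preferences.

The tools used here are classical: the three-chord inequality for concave functions and the sign argument behind Chebyshev's sum inequality \citep[see][]{HLP}. Both are written out where needed. They take the place of the favorability comparisons that BG adapt from \citet{M} and \citet{SS}.

\section{Model}\label{sec:model}

A sender (the seller, she) observes a state $\theta\in\{0,1\}^N$, where $N\geq 2$. Attribute $i$ is \emph{good} if $\theta_i=1$, and $|\theta|$ is the number of good attributes. The prior is exchangeable and has full support. Write $\pi_j>0$ for the probability that $|\theta|=j$. A receiver (the buyer, he) values the product at $v(\theta)=v_{|\theta|}$, where $0\leq v_0<\cdots<v_N$. The price is $p>0$. A sale gives the sender $p$ and the receiver $v(\theta)-p$. Without a sale, both get zero.

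The sender first sends a costless message, from a space rich enough to name every set of attributes. The receiver then picks one attribute, learns its value, and decides whether to buy. Both players may randomize. \emph{Equilibrium} means Nash equilibrium.

For $1\leq k\leq N-1$, the \emph{top-$k$ profile} is the following. The sender names a set $A$, chosen uniformly among the $k$-element sets that contain the most good attributes. The receiver checks a uniformly drawn member of $A$ and buys exactly when it is good. He treats any other message as naming some fixed $k$-element set.

It is convenient to add three profiles in which the sender's message is constant and the receiver ignores all messages. In the top-$0$ profile, he always buys. In the top-$N$ profile, he checks an arbitrary attribute and buys exactly when it is good. In the top-$(N+1)$ profile, he never buys.

\section{Characterizing the top equilibria}\label{sec:top}

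\subsection{Equilibrium prices}

Under the top-$k$ profile, with $1\leq k\leq N-1$, let $T^k$ and $B^{N-k}$ be the values of attributes drawn uniformly and independently from $A$ and from its complement. No unnamed attribute is better than a named one, so $T^k\geq B^{N-k}$. Define
\begin{align*}
\lp_k&=\E[v(\theta)\mid T^k=0], & \up_k&=\E[v(\theta)\mid (T^k,B^{N-k})=(1,0)],\\
\lnu&=\E[v(\theta)\mid \theta_1=0], & \unu&=\E[v(\theta)\mid \theta_1=1].
\end{align*}

\begin{thm}[Equilibrium prices]\label{thm:main}
Let $1\leq k\leq N-1$. The top-$k$ profile is an equilibrium if and only if $\lp_k\leq p\leq\up_k$. The thresholds satisfy
\[
v_0=\lp_1<\cdots<\lp_{N-1}<\lnu<\up_1<\cdots<\up_{N-1}<\unu.
\]
\end{thm}

To prove this, describe each profile by its probability of a sale given $|\theta|=j$, for $j=0,\ldots,N$. For the top profiles, these vectors are
\[
q^0=\mathbf 1,\qquad q^k_j=\frac{\min\{j,k\}}{k}\quad(1\leq k\leq N),\qquad q^{N+1}=\mathbf 0.
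\]
A vector $q$ gives the receiver $U(q)=\sum_j\pi_jq_j(v_j-p)$. Put
\[
x_k=\sum_j\pi_jq^k_j,\qquad y_k=\sum_j\pi_jq^k_jv_j,\qquad U_k=U(q^k)=y_k-px_k.
\]
The vectors $q^k$ are distinct and decrease in $k$, so $1=x_0>\cdots>x_{N+1}=0$. For $k<\ell$, let $s(k,\ell)$ be the slope of the chord from $(x_k,y_k)$ to $(x_\ell,y_\ell)$. Thus,
\begin{equation}\label{eq:slope}
s(k,\ell)=\frac{\sum_j\pi_j(q^k_j-q^\ell_j)v_j}{\sum_j\pi_j(q^k_j-q^\ell_j)}
\qquad\text{and}\qquad
U_k\geq U_\ell\iff p\leq s(k,\ell),
\end{equation}
with $U_k=U_\ell$ exactly when $p=s(k,\ell)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: The thresholds are chord slopes.}
Let $r^k_j$ be the probability that $B^{N-k}=1$ given $|\theta|=j$. Counting good attributes inside and outside $A$ gives $kq^k+(N-k)r^k=Nq^N$, that is,
\begin{equation}\label{eq:count}
q^k-r^k=\frac{N}{N-k}\,(q^k-q^N).
\end{equation}
Given $|\theta|=j$, the events defining $\lp_k$, $\lnu$, $\up_k$, and $\unu$ have respective probabilities $1-q^k_j$, $1-q^N_j$, $q^k_j-r^k_j$, and $q^N_j$. By Bayes' rule, \eqref{eq:slope}, and \eqref{eq:count},
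\begin{equation}\label{eq:chords}
\lp_k=s(0,k),\qquad \lnu=s(0,N),\qquad \up_k=s(k,N),\qquad \unu=s(N,N+1).
\end{equation}

\emph{Step 2: Ranking the slopes.}
Let $\beta_k=s(k,k+1)$. The vector $q^0-q^1$ is the indicator of $j=0$. For $1\leq k\leq N$, the difference $q^k_j-q^{k+1}_j$ is proportional to $j$ for $j\leq k$ and vanishes for $j>k$. Hence
\[
\beta_0=v_0\qquad\text{and}\qquad
\beta_k=\frac{\sum_{j=1}^k j\pi_jv_j}{\sum_{j=1}^k j\pi_j}\quad(1\leq k\leq N).
\]
A weighted average strictly rises when we add a new largest term or remove the smallest term. Therefore, $\beta_0<\beta_1<\cdots<\beta_N$. In turn, $s(k,\ell)$ is the average of $\beta_k,\ldots,\beta_{\ell-1}$ with weight $x_i-x_{i+1}$ on $\beta_i$. For the same reason, it strictly increases in $\ell$ and in $k$, so
\[
v_0=s(0,1)<\cdots<s(0,N)<s(1,N)<\cdots<s(N-1,N)<s(N,N+1).
\]
By \eqref{eq:chords}, this is the claimed ranking.

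\emph{Step 3: Incentives.}
The sender is best responding, since the probability of a sale is the fraction of good attributes in the set she names. Consider the receiver. By symmetry, $A$ is independent of $|\theta|$. Given $A$ and $|\theta|=j$, each named attribute is good with probability $q^k_j$, and each unnamed attribute with probability $r^k_j$. So after any $A$, obeying yields $U_k$, and the pure plans available to him yield $U(q)$ for
\[
q\in\{q^k,\ r^k,\ \mathbf 1,\ \mathbf 0,\ \mathbf 1-q^k,\ \mathbf 1-r^k\}.
\]
The last two plans, which buy only on a bad attribute, can be discarded. Each is weakly decreasing in $j$, so there is $c\in[0,1]$ with $q_j\geq c$ where $v_j<p$ and $q_j\leq c$ elsewhere. Then $U(q)\leq cU(\mathbf 1)\leq\max\{U(\mathbf 1),U(\mathbf 0)\}$. By \eqref{eq:count}, $U_k\geq U(r^k)$ if and only if $U_k\geq U_N$. Hence the profile is an equilibrium if and only if
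\begin{equation}\label{eq:ignore}
U_k\geq\max\{U_0,\,U_N,\,0\}.
\end{equation}
By \eqref{eq:slope} and \eqref{eq:chords}, $U_k\geq U_0$ means $p\geq\lp_k$, and $U_k\geq U_N$ means $p\leq\up_k$. The remaining inequality is then automatic, since $p\leq\up_k<\unu$ gives $U_N>U_{N+1}=0$.
\end{proof}

To illustrate, take BG's example with $N=4$, $v_j=j$, and $\pi_j=1/5$. The edge slopes $\beta_0,\ldots,\beta_4$ are $0,1,\frac53,\frac73,3$, with weights in the ratio $2:1:1:1:5$. Averaging the first one, two, three, and four slopes gives $\lp_1=0$, $\lp_2=\frac13$, $\lp_3=\frac23$, and $\lnu=1$. Removing slopes from the left end of the last block gives $\up_1=\frac53$, $\up_2=2$, and $\up_3=\frac73$. The final slope is $\unu=3$.

\begin{rem}[Ignoring the sender]\label{rem:ignore}
The right side of \eqref{eq:ignore} is the most that the receiver can get without listening. Indeed, his pure plans are then $q^N$, $\mathbf 1$, $\mathbf 0$, and $\mathbf 1-q^N$, and the last can be discarded as in Step~3. So \eqref{eq:ignore} is also the equilibrium condition for $k\in\{0,N,N+1\}$, and every equilibrium gives the receiver at least $\max\{U_0,U_N,0\}$.
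\end{rem}

\section{Bounding the receiver's payoff}\label{sec:bound}

The welfare results concern all equilibria, so they need one more ingredient. For any strategy profile, let $x$ be the ex ante probability of a sale and let $u$ be the receiver's payoff. The sender's payoff is $px$.

\begin{lem}[Top profiles dominate]\label{lem:bound}
Suppose that the sender is best responding. If $x=\alpha x_\ell+(1-\alpha)x_{\ell+1}$, where $0\leq\ell\leq N$ and $\alpha\in[0,1]$, then
\[
u\leq\alpha U_\ell+(1-\alpha)U_{\ell+1}.
\]
\end{lem}

This is the content of BG's Lemmas~1 and~2(i). A state with fewer good attributes can often pass for one with more, which limits how fast the probability of a sale can rise with quality. The top profiles attain this limit. The proof in Appendix~\ref{sec:lemma_proof} follows BG's mimicking argument and then replaces their perturbation argument with a direct comparison.

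I use the lemma mainly in the following form. If the sender is best responding, then for $1\leq k\leq N+1$,
\begin{equation}\label{eq:tradeoff}
p>\beta_{k-1}\ \text{ and }\ x>x_k\quad\Longrightarrow\quad u<U_k.
\end{equation}
To see this, note that $U_i-U_{i+1}$ has the sign of $\beta_i-p$, so $U_0<\cdots<U_k$. Since $x>x_k$, the lemma applies with $\ell<k$ and $\alpha>0$.

\section{Equilibrium welfare}\label{sec:welfare}

\subsection{Gains from communication}

With ties broken for the sender, the \emph{no-communication outcome} is the top-$0$ outcome if $p\leq\lnu$, the top-$N$ outcome if $\lnu<p\leq\unu$, and the top-$(N+1)$ outcome if $p>\unu$.

\begin{thm}[Gains from communication]\label{thm:benefit}
Some equilibrium gives the sender strictly more than the no-communication outcome if and only if $\lnu<p\leq\up_{N-1}$.
\end{thm}

\begin{proof}
If $p\leq\lnu$, she already sells with certainty. If $\lnu<p\leq\up_{N-1}$, the top-$(N-1)$ profile is an equilibrium, and $x_{N-1}>x_N$. Every equilibrium has $u\geq\max\{U_N,U_{N+1}\}$. So by \eqref{eq:tradeoff}, it has $x\leq x_N$ if $p>\beta_{N-1}=\up_{N-1}$, and it has $x=0$ if $p>\beta_N=\unu$.
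\end{proof}

\subsection{Optimal equilibria}

\begin{thm}[Efficiency and the sender's optimum]\label{thm:sender}
Let $1\leq k\leq N-1$. If $\beta_{k-1}<p\leq\up_k$, then the top-$k$ profile is an equilibrium, and no equilibrium Pareto dominates it. If $p=\up_k$, then it maximizes the sender's payoff among all equilibria.
\end{thm}

\begin{proof}
Step~2 gives $\lp_k\leq\beta_{k-1}<\beta_k\leq\up_k$, so in both cases the profile is an equilibrium and $p>\beta_{k-1}$. Any equilibrium with $x=x_k$ has $u\leq U_k$ by Lemma~\ref{lem:bound}, and any with $x>x_k$ has $u<U_k$ by \eqref{eq:tradeoff}. This proves the first claim. If $p=\up_k$, then $U_k=U_N$, so no equilibrium has $u<U_k$, and hence none has $x>x_k$.
\end{proof}

The receiver's \emph{commitment payoff} is his highest payoff over all profiles in which the sender is best responding.

\begin{thm}[The receiver's optimum]\label{thm:receiver}
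Set $\beta_{-1}=-\infty$ and $\beta_{N+1}=\infty$, and let $0\leq k\leq N+1$. If $\beta_{k-1}\leq p\leq\beta_k$, then the top-$k$ profile is an equilibrium that attains the commitment payoff. In particular, at every price some equilibrium attains it.
\end{thm}

\begin{proof}
At such a price, $U_k=\max_iU_i$, because $U_i-U_{i+1}$ has the sign of $\beta_i-p$. So \eqref{eq:ignore} holds, and the profile is an equilibrium. By Lemma~\ref{lem:bound}, the commitment payoff is at most $\max_iU_i$.
\end{proof}

\subsection{Choosing the price}

Now let the sender set the price before she learns the state. Write $\up_0=\lnu$ and $\up_N=\unu$.

\begin{thm}[The best price]\label{thm:price}
The sender's highest payoff over all prices and equilibria is $R=\max_{0\leq k\leq N}\up_kx_k$. For any maximizing $k$, it is attained by the top-$k$ profile at price $\up_k$.
\end{thm}

The proof, in Appendix~\ref{sec:price_proof}, combines Lemma~\ref{lem:bound} with Jensen's inequality. It is a rearrangement of BG's convexity argument.

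\section{Conclusion}\label{sec:conclusion}

With one check, a single increasing sequence $\beta_0<\cdots<\beta_N$ determines the ranking of all price thresholds. Each threshold averages a consecutive block of this sequence, and a top profile is an equilibrium exactly when the receiver prefers it, at least weakly, to ignoring the sender.

I have not treated BG's extension to several checks, their Theorems~6 and~7. The identity \eqref{eq:count} concerns a single draw, and their likelihood ratio lemmas remain the available proof for that extension.

\appendix

\section{Omitted proofs}\label{sec:proofs}

\subsection{Proof of Lemma~\ref{lem:bound}}\label{sec:lemma_proof}

Let $q_j$ be the probability of a sale given $|\theta|=j$, so that $x=\sum_j\pi_jq_j$ and $u=U(q)$. We first show that
\begin{equation}\label{eq:mimic}
q_i\geq\frac ij\,q_j\qquad(0\leq i<j\leq N).
\end{equation}
Draw $\theta$ uniformly among the states with $j$ good attributes. Form $\theta'$ by keeping a uniformly chosen $i$ of these and making the others bad. Then $\theta'$ is uniform among the states with $i$ good attributes. In state $\theta'$, the sender can draw $\theta$ from its conditional distribution and send a message as she would in $\theta$. Given $\theta$, the message, and the attribute checked, that attribute has the same value in $\theta'$ as in $\theta$ with probability at least $i/j$. When it does, the receiver behaves as he would in $\theta$. So this deviation produces a sale with probability at least $(i/j)q_j$. It cannot be profitable, which gives \eqref{eq:mimic}.

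Now let $\tilde q=\alpha q^\ell+(1-\alpha)q^{\ell+1}$. Let $h$ be the largest index with $q_h>\tilde q_h$, or $h=0$ if there is none. If $h\geq1$, then $\tilde q_h<1$, so $h\leq\ell$. Both $q^\ell_i$ and $q^{\ell+1}_i$ are then proportional to $i$ for $i\leq h$, and \eqref{eq:mimic} gives
\[
q_i\geq\frac ih\,q_h\geq\frac ih\,\tilde q_h=\tilde q_i\qquad(i<h).
\]
Thus, in every case, $q_j\geq\tilde q_j$ for $j<h$ and $q_j\leq\tilde q_j$ for $j>h$. Since $\sum_j\pi_j(q_j-\tilde q_j)=0$,
\[
U(q)-U(\tilde q)=\sum_j\pi_j(q_j-\tilde q_j)(v_j-v_h)\leq0.
\]
This proves the lemma, since $U(\tilde q)=\alpha U_\ell+(1-\alpha)U_{\ell+1}$. \qed

\subsection{Proof of Theorem~\ref{thm:price}}\label{sec:price_proof}

For $0\leq k\leq N$, the top-$k$ profile is an equilibrium at price $\up_k$. For $1\leq k\leq N-1$, this is Theorem~\ref{thm:main}. The other two cases follow from Remark~\ref{rem:ignore}, since $U_0=U_N>0$ at price $\lnu$ and $U_0<U_N=0$ at price $\unu$. Hence $R$ is attained.

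Conversely, fix a price and an equilibrium with $x>0$. Since $u\geq0=U_{N+1}$, \eqref{eq:tradeoff} gives $p\leq\beta_N=\up_N$. So if $x\leq x_N$, then $px\leq R$. Suppose instead that $x>x_N$, and write $x=\alpha x_\ell+(1-\alpha)x_{\ell+1}$ with $\ell<N$ and $\alpha\in[0,1]$. The function
\[
g(z)=(z-x_N)\Bigl(\frac Rz-p\Bigr)=R+px_N-pz-\frac{Rx_N}{z}
\]
is concave for $z>0$. For $0\leq k\leq N$, \eqref{eq:chords} gives $U_k-U_N=(x_k-x_N)(\up_k-p)\leq g(x_k)$. By Remark~\ref{rem:ignore}, Lemma~\ref{lem:bound}, and concavity,
\[
0\leq u-U_N\leq\alpha g(x_\ell)+(1-\alpha)g(x_{\ell+1})\leq g(x).
\]
Since $x>x_N$, it follows that $px\leq R$. \qed

\end{document}
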